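# Exact stationary soliton necklaces bound by fractional diffraction in a cubic-quintic medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-dimensional fractional cubic-quintic nonlinear Schrödinger equation has exactly stationary soliton necklaces in free space. They exist for every Lévy index $0<\alpha<2$ and every sufficiently large number $N$ of beads. The vorticity is chosen so that the leading power-law forces between the beads nearly cancel. The next term in the soliton tail then fixes the radius, for which we derive an asymptotic formula. For all $\alpha$ below some $\alpha_1>1$, we obtain necklaces that locally minimize the full Hamiltonian among fields with the same power and $N$-fold symmetry. These are stable against perturbations with that symmetry over unlimited propagation distances.

## I. Introduction

A soliton necklace is a ring of $N$ fundamental solitons, or beads, whose phase advances by $2\pi M/N$ from each bead to the next. Such rings usually expand or fuse [1,2]. Competing nonlinearities slow down both processes and give metastable clusters [3,4]. Li, Malomed and Mihalache [5] found clusters of this kind under fractional diffraction, with $1\le\alpha<2$. They minimized the energy of a trial field over its radius and observed long-lived rotation in simulations. As they stress, their clusters are not stationary solutions.

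Later work has confined necklaces by a ring potential [6] or by a second field component [7]. The latter study, from 2026, again finds metastability, over about a hundred diffraction lengths. In one dimension, a numerical study of the fractional Kerr model finds stationary soliton pairs only for $\alpha>2$ [8]. For ordinary diffraction, modulated vortices called azimuthons, including nonrotating ones, were found numerically in [9]. Rigorous ring constructions for fractional equations use an inhomogeneous medium [10]. The rigorous free-space clusters of [11] are real-valued networks for $\alpha=2$, and they come with no stability statement.

Here we show that the model of [5] has necklaces of infinite lifetime, and that in a range of $\alpha$ they are nonlinearly stable in their symmetry class. To our knowledge, neither fact was known. Our necklaces have well-separated beads and $M/N$ a little below $1/4$, so they differ from the tightly packed $M=1$ clusters simulated in [5]. Perturbations that break the $N$-fold symmetry are not covered.

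The staircase phase and the effective interaction potential go back to [2]. As in [12], we work variationally near the whole set of ground states, so their uniqueness and nondegeneracy are not needed. The new ingredient is a force formula that stays accurate when its leading term cancels.

Section II treats the model and single solitons. Section III derives the force and constructs the necklaces. Section IV proves stability, and Sec. V concludes.

## II. The model and its fundamental solitons

In normalized form, the propagation equation is
$$i\partial_\zeta\Psi-\Lambda\Psi+f(\Psi)=0,\qquad \Lambda=(-\nabla^2)^{\alpha/2},\qquad f(u)=|u|^2u-|u|^4u, \tag{1}$$
with $x\in\mathbb R^2=\mathbb C$. The power is $\mathcal P(u)=\|u\|_2^2$ and the Hamiltonian is
$$H(u)=K(u)-\int F(u),\qquad F(u)=\tfrac12|u|^4-\tfrac13|u|^6,$$
$$K(u)=\langle u,\Lambda u\rangle=c_\alpha\iint\frac{|u(x)-u(y)|^2}{|x-y|^{2+\alpha}}\,dx\,dy .$$
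We work in $X=W^{\alpha/2,2}\cap L^6$, where
$$H(u)\ge K(u)+\tfrac16\|u\|_6^6-\tfrac38\|u\|_2^2. \tag{2}$$
Stationary solutions $\Psi=e^{i\beta\zeta}\psi$ obey
$$\Lambda\psi+\beta\psi=f(\psi). \tag{3}$$
We write $\langle x\rangle=1+|x|$.

**Soliton tails.** Let $G$ be the kernel of $(\Lambda+\beta)^{-1}$, with $\beta>0$. The Stieltjes representation of $(\beta+\lambda^{\alpha/2})^{-1}$ gives
$$G(r)=\frac1{\pi^2}\int_0^\infty \mathrm K_0(tr)\,\operatorname{Im}\frac{1}{\beta+t^\alpha e^{-i\pi\alpha/2}}\;t\,dt,$$
where $\mathrm K_0$ is the modified Bessel function. Thus $G$ is positive and decreasing, $\int G=1/\beta$, and $J=x\cdot\nabla G$ has $\|J\|_1=2/\beta$. Also, $G$ depends continuously on $(\alpha,\beta)$ in $L^1$.

Expand the fraction as a finite geometric series, and use $\int_0^\infty \mathrm K_0(t)t^{1+s}dt=2^s\Gamma(1+s/2)^2$. For every $k$ this gives
$$G(r)=\sum_{j=1}^{k}\frac{g_j}{r^{2+j\alpha}}+O(r^{-2-(k+1)\alpha}),\qquad 
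g_j=(-1)^{j+1}\frac{2^{j\alpha}\Gamma(1+\frac{j\alpha}2)^2}{\pi^2\beta^{j+1}}\sin\frac{\pi j\alpha}2 . \tag{4}$$
The expansion can be differentiated in $r$, and it is uniform on compact subsets of $\{0<\alpha<2,\ \beta>0\}$. Soliton tails are therefore algebraic, as is known [13], and not exponential as assumed in [5]. Note that $g_1>0$, while $g_2$ has the sign of $\alpha-1$.

**Lemma 1.** *Let $\psi\in X$ solve $\Lambda\psi+\beta\psi=V\psi$, where $V=a(x)|\psi|^2-|\psi|^4$, $\frac12\le a\le\frac32$ and $|\nabla a|\le1$. Then $|\psi|^2\le\sup a$, $\|\nabla\psi\|_2\le C\|\psi\|_2$, and $\psi$ has a fixed modulus of continuity. If $|V|\le\beta/2$ outside finitely many discs $B(z_n,\ell)$, then*
$$|\psi(x)|\le C_\ell\sum_n\langle x-z_n\rangle^{-2-\alpha}.$$
*All bounds are locally uniform in $(\alpha,\beta)$.*

*Proof.* Test the equation with $(|\psi|-c)_+\psi/|\psi|$, where $c^2=\sup a$. This is a monotone Lipschitz function of $\psi$, so the diffraction term is nonnegative. Since $V<0$ where $|\psi|>c$, we get $|\psi|\le c$.

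The identity $\psi=G*(V\psi)$ now gives the modulus of continuity. For $0\le s\le1$ we have $\|V\psi\|_{W^{s,2}}\le C\|\psi\|_{W^{s,2}}$. Convolution with $G$ gains $\alpha$ derivatives, so the gradient bound follows in finitely many steps.

Finally, iterate $|\psi|\le G*(\frac\beta2|\psi|+C\sum_n1_{B(z_n,\ell)})$. The resulting series sums to the kernel with $\beta/2$ in place of $\beta$, and (4) applies. ∎

**Ground states.** Let $E(P)=\inf\{H(u):\mathcal P(u)=P\}$. The next lemma is standard, and we recall its proof.

**Lemma 2.** *The ratio $E(P)/P$ is continuous and nonincreasing. It vanishes up to a threshold $P_c(\alpha)\in(0,\infty)$ and is negative beyond it. For $P>P_c$, the minimizers are the translates and phase multiples of a nonempty compact set $\mathcal G\subset X$ of nonnegative, radially nonincreasing functions. Each $Q\in\mathcal G$ solves (3) with*
$$\beta_*:=-E(P)/P<\beta_Q\le\tfrac14 .$$
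*The kernel of $\Lambda+\beta_Q-V_Q$, where $V_Q=Q^2-Q^4$, is spanned by $Q$.*

*Proof.* By dilation, $E(P)/P=\inf_{\|u\|_2=1}[P^{-\alpha/2}K(u)-\int F(u)]$. This is a nonpositive, concave, nondecreasing function of $P^{-\alpha/2}$, and it is negative for large $P$. It vanishes for small $P$, by $|u|^4\le\frac12|u|^6+2|u|^{2+\alpha}$ and the Gagliardo–Nirenberg inequality $\|u\|_{2+\alpha}^{2+\alpha}\le C\|u\|_2^\alpha K(u)$. It is therefore strictly monotone where it is negative. Hence $E(P)<E(P')+E(P-P')$ for $P>P_c$ and $0<P'<P$.

A minimizing sequence is bounded by (2) and does not tend to zero in $L^{2+\alpha}$. After translations it has a nonzero weak limit [14]. The Brezis–Lieb lemma [15] and strict subadditivity make the convergence strong. Minimizers have constant phase, because otherwise $K(|u|)<K(u)$. They are radially nonincreasing about some point, because otherwise rearrangement strictly lowers $K$ [16].

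Put $A=\|Q\|_4^4$ and $B=\|Q\|_6^6$. Equation (3) and stationarity under the dilations $\lambda Q(\lambda x)$ give
$$K+\beta_QP=A-B,\qquad \alpha K=A-\tfrac43B. \tag{5}$$
Hence $\beta_QP=\frac\alpha2K-E(P)$ and $\beta_Q\le\frac14$. The last assertion is the Perron–Frobenius theorem, since $\Lambda-V_Q$ generates a positivity-improving semigroup and $Q\ge0$. ∎

By Lemma 1, $Q\le1$ and $Q\le C\langle x\rangle^{-2-\alpha}$. We can therefore define the mean square radius of the nonlinear source,
$$m_Q=\int|x|^2f(Q)\Big/\int f(Q).$$
At $\alpha=1$ the coefficient $g_2$ vanishes, and $m_Q$ enters the balance of forces. The following bound determines the outcome.

**Lemma 3.** *Let $\alpha=1$. There is $P_1>P_c(1)$ such that $m_Q\beta_Q^2<2$ for all $P\in(P_c(1),P_1)$ and $Q\in\mathcal G$.*

*Proof.* In the variable $s=\pi|x|^2$, monotonicity of $Q$ gives
$$2sQ(s)^3\le\frac{d}{ds}\Big(\int_0^sQ\int_0^sQ^2\Big).$$
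So $\int|x|^2f(Q)\le\frac P{2\pi}\int Q$. Since $\int f(Q)=\beta_Q\int Q$, we obtain $m_Q\beta_Q^2\le\beta_QP/2\pi$. It remains to show that $\beta_QP<4\pi$ near the threshold.

The Gaussian $\frac{\sqrt3}2e^{-|x|^2/2\lambda^2}$ has $P=\frac34\pi\lambda^2$ and $H/P=\frac{\sqrt\pi}{2\lambda}-\frac18$. Hence $P_c(1)\le12\pi^2$.

By (5), $B=3\beta_QP$ and $A=6\beta_QP+2E$. The inequality $A^2\le PB$ then reads $(6\beta_Q+2E/P)^2\le3\beta_Q$. As $P\downarrow P_c$ we have $E\to0$, so $\limsup\beta_QP\le P_c/12\le\pi^2<4\pi$. ∎

## III. The interaction force and construction of stationary necklaces

Take integers $N\ge3$ and $M$ with $\frac16\le M/N\le\frac12$. Put $\omega=e^{2\pi i/N}$ and $\chi=2\pi M/N$. Define
$$X_{N,M}=\{\psi\in X:\psi(\omega x)=e^{i\chi}\psi(x)\},\qquad \mathcal M=\{\psi\in X_{N,M}:\mathcal P(\psi)=NP\}.$$
For $z\ne0$, let $\Sigma_z$ be the sector of opening $2\pi/N$ bisected by $z$. The points $z_n=\omega^nz$ have spacing $d=2|z|\sin(\pi/N)$, and $|z-z_n|=d\rho_n$, where
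$$\rho_n=\frac{\sin(\pi n/N)}{\sin(\pi/N)}\ge\max\Big\{1,\frac2\pi\min(n,N-n)\Big\},\qquad 0<n<N.$$
The interactions are governed by the sums
$$S_p=\sum_{n=1}^{N-1}\frac{\cos n\chi}{\rho_n^{\,p}} .$$
For $p\ge2$ they are bounded and Lipschitz in $p$, uniformly in $N$ and $M$.

Fix a reference index $\alpha_0\in(0,2)$ and a bead power $P>P_c(\alpha_0)$. If $\alpha_0=1$, take $P<P_1$. From now on $E=E(P)$, $\mathcal G$ and $\beta_*$ refer to $(\alpha_0,P)$. The actual index $\alpha$ may equal $\alpha_0$ or be close to it. Define
$$\tau=\alpha,\quad \gamma_Q=\frac{(2+2\alpha_0)\,g_2}{(2+\alpha_0)\,g_1}\bigg|_{(\alpha_0,\beta_Q)}\quad\text{if }\alpha_0\neq1;$$
$$\tau=2,\quad\gamma_Q=15\Big(\frac{m_Q}2-\frac1{\beta_Q^2}\Big)\quad\text{if }\alpha_0=1 .$$
Write $S=S_{2+\alpha}$ and $S'=S_{2+\alpha+\tau}$. Put $\sigma=+1$ if $\alpha_0\le1$ and $\sigma=-1$ if $\alpha_0>1$. By (4) and Lemma 3, $-\sigma\gamma_Q$ lies between two positive constants on $\mathcal G$.

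**Theorem 1.** *For all $s_0,\varepsilon>0$ there is $\delta>0$, independent of $N$ and $M$, with the following property. Suppose that*
$$|\alpha-\alpha_0|<\delta,\qquad 0<\sigma S<\delta,\qquad S'\ge s_0,$$
*and also that $|\alpha-1|\le S$ if $\alpha_0=1$. Then (3) has a solution $\psi\in\mathcal M$ such that, for some $z$, $\theta$ and $Q\in\mathcal G$,*
$$\|1_{\Sigma_z}\psi-e^{i\theta}Q(\cdot-z)\|_2<\varepsilon,\qquad|\beta-\beta_Q|<\varepsilon,\qquad\Big|\frac{S\,d^{\tau}}{\gamma_QS'}+1\Big|<\varepsilon. \tag{6}$$

Thus $\psi$ has $N$ beads, each close to a fundamental soliton, with spacing $d\approx|\gamma_QS'/S|^{1/\tau}$. The Corollary at the end of this section shows that the hypotheses can be met for every $\alpha$.

We argue along a sequence of parameters with $\alpha\to\alpha_0$ and arbitrary $(N,M)$. We suppress its index and pass to subsequences freely. Constants do not depend on the index.

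### A. Localization of the beads

The first lemma shows that a field with little power per sector cannot trap itself, even near the origin, where the sectors are thin.

**Lemma 4.** *There is $\eta>0$ such that, for $\alpha$ near $\alpha_0$, every $v\in X_{N,M}$ with $\|v\|_2^2\le9\eta^2N$ satisfies*
$$\|v\|_4^4\le\tfrac12\big(K(v)+\|v\|_6^6+\beta_*\|v\|_2^2\big).$$
*In particular, $H(v)\ge-\frac14\beta_*\|v\|_2^2$.*

*Proof.* Let $\nu=\alpha_0/2$ and $0<\kappa<1$. Since $|1-e^{i\chi}|\ge1$,
$$|v(x)|\le|v(x)-v(\omega x)|,\qquad |x-\omega x|\le2\pi\kappa\quad\text{for }|x|\le\kappa N. \tag{7}$$
Insert $v(y)$ by the triangle inequality and average over $y\in B(x,\kappa)$. This gives $\int_{|x|\le\kappa N}|v|^2\le C\kappa^\nu\|v\|^2_{W^{\nu/2,2}}$.

A unit square not contained in this disc meets at most $C/\kappa$ sectors, so it carries power at most $C\eta^2/\kappa$. Summing the Gagliardo–Nirenberg inequality over such squares gives
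$$\int_{|x|>\kappa N}|v|^{2+\nu}\le C(\eta^2/\kappa)^{\nu/2}\|v\|^2_{W^{\nu/2,2}} .$$
Now use $|v|^4\le\frac12|v|^6+2\min(|v|^2,|v|^{2+\nu})$ and $\|v\|^2_{W^{\nu/2,2}}\le C(K(v)+\|v\|_2^2)$. Choose $\kappa$ small, and then $\eta$. ∎

Fix this $\eta$, and set
$$D(\psi,z)=\min_{\theta,\,Q\in\mathcal G}\|1_{\Sigma_z}\psi-e^{i\theta}Q(\cdot-z)\|_2 .$$
We call $(\psi,z)$ a *necklace sequence* if $\psi\in\mathcal M$, $H(\psi)\le CN$, $d\to\infty$ and $D(\psi,z)\to0$. After rotations and phase changes, we may then assume that $z>0$ and that $(1_{\Sigma_z}\psi)(z+\cdot)\to Q\in\mathcal G$ in $L^q$ for $2\le q<6$.

We use the following observation twice. Suppose that $\psi\in X_{N,M}$, $\|\psi\|_2^2\le CN$, $d\to\infty$, and $\psi(z+\cdot)\to u$ in $L^2_{\rm loc}$. Then
$$\langle\psi,\Lambda\phi(\cdot-z)\rangle\to\langle u,(-\nabla^2)^{\alpha_0/2}\phi\rangle\qquad\text{for }\phi\in C_c^\infty. \tag{8}$$
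Indeed, $|\Lambda\phi|\le C\langle x\rangle^{-2-\alpha}$, so the sectors other than $\Sigma_z$ contribute $O(\sum_n(d\rho_n)^{-1-\alpha})$.

**Lemma 5.** *Suppose that $\psi\in\mathcal M$, $d\to\infty$, $D(\psi,z)\le\eta$ and $\limsup H(\psi)/N\le E$. After a bounded shift of $z$, a subsequence is a necklace sequence.*

*Proof.* Replace $\psi$ by $e^{t\nabla^2}\psi$, with $t\to0$ so slowly that $\sup_k\big||k|^{\alpha_0}-|k|^\alpha\big|e^{-2t|k|^2}\to0$. By (2), the change per sector is $o(1)$ in $L^2$ and $L^4$. The $L^6$ norm does not increase. We may therefore assume that $\alpha=\alpha_0$, with power $P+o(1)$ per sector.

By (2) and symmetry, $\psi(z+\cdot)$ converges in $L^2_{\rm loc}$ and almost everywhere to some $u\in X$. Let $P'=\|u\|_2^2\le P$. The bound on $D$ gives $P-P'\le4\eta^2$.

Choose $\phi\in C_c^\infty$ close to $u$ in $X$, and put
$$U=\sum_ne^{in\chi}\phi(\omega^{-n}x-z),\qquad v=\psi-U.$$
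Apply (8) to $\psi$ and to $U$, and apply the Brezis–Lieb lemma on $\Sigma_z$. This yields
$$\frac{H(\psi)-H(v)}N\to H(u)-H(u-\phi),\qquad \frac{\|v\|_2^2}N\to P-P'+\|u-\phi\|_2^2 .$$
Use Lemma 4 for $v$ and let $\phi\to u$. Since $E(P')\ge-\beta_*P'$, we find
$$-\beta_*P\ge H(u)-\tfrac14\beta_*(P-P')\ge-\beta_*P'-\tfrac14\beta_*(P-P').$$
Hence $P'=P$ and $H(u)=E$. Lemma 2 finishes the proof. ∎

### B. The force

To hold the ring at radius $R$, we use the functional
$$Z_R(\psi)=\int w|\psi|^4,\qquad w(x)=\tanh(|x|-R).$$
Along a necklace sequence,
$$\frac{Z_R(\psi)}N=\int\tanh(x_1+|z|-R)\,Q^4\,dx+o(1), \tag{9}$$
uniformly in $R$. The integral is increasing in $|z|-R$ and vanishes at $|z|=R$.

The constraint $Z_R=0$ brings a multiplier $\mu$ into the stationary equation:
$$\Lambda\psi+\beta\psi=f(\psi)+2\mu w|\psi|^2\psi . \tag{10}$$
A positive $\mu$ means that the unconstrained ring would be pulled inward.

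**Lemma 6.** *Suppose that a necklace sequence satisfies (10) up to an error tending to zero in $X^*$. Suppose also that $\mu=0$ or $|z|-R\to0$. Then $\beta\to\beta_Q$ and $\mu\to0$.*

*Proof.* Divide the equation by $\max(1,|\beta|,|\mu|)$, and let $(\lambda',\beta',\mu')\neq0$ be the limit of the normalized triple $(1,\beta,\mu)$. By (8),
$$(\beta'-\lambda'\beta_Q)Q=2\mu'\tanh(x_1)Q^3 .$$
The left side is even in $x_1$ and the right side is odd. So $\mu'=0$ and $\beta'=\lambda'\beta_Q$, which forces $\lambda'\ne0$. ∎

**Proposition (force formula).** *In Lemma 6, suppose that (10) holds exactly. If $\alpha_0=1$, suppose also that $|\alpha-1|d\to0$. Then there are numbers $c>0$, depending on the index, such that*
$$c\,\mu=S+\big(\gamma_QS'+o(1)\big)\,d^{-\tau}. \tag{11}$$

*Proof.* Put $a=1+2\mu w$, $V=a|\psi|^2-|\psi|^4$ and $h=V\psi$, so that $\psi=G*h$. Write $\Sigma=\Sigma_z$ and $r=|x-z|$.

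*Step 1: decay.* By Lemma 1, the functions $\psi$ are equicontinuous. By (7), they are uniformly small on $|x|\le\kappa N$ when $\kappa$ is small. Outside that disc a unit square meets at most $C/\kappa$ sectors, and the power in $\Sigma\setminus B(z,\ell)$ is small for large $\ell$. Hence $|V|\le\beta/2$ outside discs $B(z_n,\ell)$ of a fixed radius.

On $\Sigma$ we have $|x-z_n|\ge\max(r,d\rho_n/2)$. Lemma 1 therefore gives
$$|\psi|\le C\langle r\rangle^{-2-\alpha}+Cd^{-1}(d+r)^{-1-\alpha}\quad\text{on }\Sigma . \tag{12}$$

Let $\varphi$ be a cutoff equal to 1 on $B(z,d/8)$, supported in $B(z,d/4)$, with $|\nabla\varphi|\le C/d$. Define
$$h_0=\varphi h,\qquad h_n(x)=e^{in\chi}h_0(\omega^{-n}x),\qquad h_*=h-\sum_{n=0}^{N-1}h_n .$$
From (12) and $\|\nabla\psi\|_{L^2(\Sigma)}\le C$ we obtain
$$|h_0|\le C\langle r\rangle^{-6-3\alpha},\quad\|h_*\|_\infty\le Cd^{-6-3\alpha},\quad\|h\|_1\le CN,\quad\|\nabla\!\cdot((x-z)h_0)\|_1\le C. \tag{13}$$
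Moreover, $h_0(z+\cdot)\to f(Q)$ and $(\varphi V)(z+\cdot)\to V_Q$ uniformly.

*Step 2: each bead has almost constant phase.* Let $u=G*h_0$ and $v=\psi-u$. By (4) and (13), $|v|\le Cd^{-2-\alpha}$ on the support of $\varphi$. Adjust the overall phase by $o(1)$ so that $\operatorname{Im}u\perp Q(\cdot-z)$. Since $V$ is real,
$$\operatorname{Im}u-G*(\varphi V\operatorname{Im}u)=G*(\varphi V\operatorname{Im}v).$$
After translation by $z$, the operator on the left converges in norm on $L^2$ to $I-((-\nabla^2)^{\alpha_0/2}+\beta_Q)^{-1}V_Q$. This is a compact perturbation of the identity whose kernel is spanned by $Q$. It is therefore bounded below on $Q^\perp$, which gives $\|\operatorname{Im}u\|_2\le Cd^{-2-\alpha}$. Since $h_0=\varphi V(u+v)$,
$$\|\operatorname{Im}h_0\|_1\le Cd^{-2-\alpha}. \tag{14}$$

Keeping $\varphi$ fixed, we now shift $z$ by $o(1)$ so that $\int(x-z)\operatorname{Re}h_0=0$. The estimates above remain valid.

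*Step 3: two dilation identities.* For $k\in W^{1,2}$ with $|x|k\in L^2$, and for any point $y$,
$$\langle k,J*k\rangle=2\operatorname{Re}\langle k,(x-y)\cdot\nabla(G*k)\rangle . \tag{15}$$
For a Gaussian mollification of $G$, this follows from the oddness of its gradient. The identity passes to the limit because the Fourier multipliers converge boundedly.

Put $F_a=\frac a2|\psi|^4-\frac13|\psi|^6$, so that $2\operatorname{Re}(\bar h\nabla\psi)=\nabla F_a-\mu|\psi|^4\nabla w$. Apply (15) to $(k,y)=(h,0)$, integrate by parts, and divide by $N$. By (13),
$$\langle h_0,J*h_0\rangle+\sum_{n\ne0}\operatorname{Re}\langle h_0,J*h_n\rangle=-2\int_\Sigma F_a-\mu\int_\Sigma|\psi|^4\,x\cdot\nabla w+O(d^{-5-\alpha}).$$

Next apply (15) to $(k,y)=(h_0,z)$, with $G*h_0=\psi-\sum_{n\neq0}G*h_n-G*h_*$. After integration by parts, the term containing $h_*$ is $O(d^{-6-3\alpha})$. Replacing the cutoff by integration over $\Sigma$ costs $O(d^{-5-4\alpha})$, by (12). Hence
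$$\begin{aligned}\langle h_0,J*h_0\rangle={}&-2\int_\Sigma F_a-\mu\int_\Sigma|\psi|^4(x-z)\cdot\nabla w\\&-2\sum_{n\ne0}\operatorname{Re}\langle h_0,(x-z)\cdot\nabla(G*h_n)\rangle+O(d^{-5-\alpha}).\end{aligned}$$

In the last sum, rotate the term with index $-n$ by $\omega^n$ and interchange the integration variables. This shows that twice the sum equals
$$\sum_{n\neq0}\operatorname{Re}\iint\overline{h_0(x)}\,h_n(y)\,[(x-z)-(y-z_n)]\cdot\nabla G(x-y)\,dx\,dy .$$
Now subtract the two identities. With $b_n=z-z_n$ and $\tilde h=h_0(z+\cdot)$, the result is
$$\begin{aligned}\mu\int_\Sigma|\psi|^4\,z\cdot\nabla w={}&-\sum_{n\ne0}\operatorname{Re}\,e^{in\chi}\!\iint\overline{\tilde h(\xi)}\,\tilde h(\xi')\,b_n\cdot\nabla G(b_n+\xi-\omega^n\xi')\,d\xi\,d\xi'\\&+O(d^{-5-\alpha}).\end{aligned} \tag{16}$$
The integral on the left is positive, because $z\cdot x>0$ on $\Sigma$.

*Step 4: multipole expansion.* By (14), replacing $\tilde h$ by its real part changes (16) by $O(d^{-4-2\alpha})$. On the supports, $|\xi-\omega^n\xi'|\le\frac23|b_n|$. We expand $\nabla G$ about $b_n$ to second order, and use the following facts about $\operatorname{Re}\tilde h$.

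- Its integral $q$ tends to $\int f(Q)>0$.
- Its first moments vanish, by the choice of $z$.
- Its second moments are $\frac12qm_Q\delta_{ij}+o(1)$, by dominated convergence.
- Its third absolute moment is bounded, by (13).

The right side of (16) is therefore
$$-q^2\sum_{n\ne0}\cos(n\chi)\,\Big[r\partial_r\Big(G+\frac{m_Q}2\nabla^2G\Big)\Big]_{r=d\rho_n}+o(d^{-4-\alpha}).$$
Insert (4) with $k\alpha_0>3$, and divide by $q^2(2+\alpha)g_1d^{-2-\alpha}$:
$$c\mu=S+\sum_{j=2}^k\frac{(2+j\alpha)g_j}{(2+\alpha)g_1}\,\frac{S_{2+j\alpha}}{d^{(j-1)\alpha}}+\frac{m_Q}2(2+\alpha)(4+\alpha)\frac{S_{4+\alpha}}{d^2}+o(d^{-2}).$$

If $\alpha_0\ne1$, the term $j=2$ is the leading correction, and (11) follows. If $\alpha_0=1$, that term is $O(|\alpha-1|/d)=o(d^{-2})$. The term $j=3$ is then $(-15\beta_Q^{-2}S'+o(1))d^{-2}$, and the term containing $m_Q$ is $(\frac{15}2m_QS'+o(1))d^{-2}$. This again gives (11). ∎

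No error multiplies $S$ or is added to it at leading order in (11). This is what allows us to take $S$ arbitrarily small.

### C. Proof of Theorem 1

Take any sequence of parameters that satisfies the hypotheses with $\delta\to0$. It suffices to prove the conclusion for all large indices. For a large fixed $L$, put
$$d_\pm=(L^{\pm1}/|S|)^{1/\tau},\qquad R_\pm=\frac{d_\pm}{2\sin(\pi/N)},\qquad Z_\pm=Z_{R_\pm}.$$
If $\alpha_0=1$, then $|\alpha-1|d_+\le\sqrt{LS}\to0$. Let $D(\psi)$ be the minimum of $D(\psi,z)$ over $R_-/2\le|z|\le2R_+$. It is Lipschitz in $L^2$.

*The region.* Fix $Q\in\mathcal G$. Choose $\phi\in C_c^\infty(B(0,d_-/4))$ of power $P$, converging to $Q$ sufficiently slowly along the sequence. The fields
$$U_t=\sum_ne^{in\chi}\phi(\omega^{-n}x-t),\qquad R_--1\le t\le R_++1,$$
lie in $\mathcal M$. They satisfy $H(U_t)/N\to E$ and $D(U_t)\to0$, uniformly in $t$. Choose $E'\to E$ with $NE'>\max_tH(U_t)$, and define the closed set
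$$\mathcal T=\{\psi\in\mathcal M:\ H\le NE',\ \ D\le\eta,\ \ Z_-\ge0\ge Z_+\}.$$
Its *inner end* is the part where $Z_-=0$, and its *outer end* is the part where $Z_+=0$. By (9), a piece of the path $U_t$ lies in $\mathcal T$ and joins the two ends.

By Lemma 5, any choice of points of $\mathcal T$ along the sequence has a necklace subsequence. By (9), its centers satisfy $R_--o(1)\le|z|\le R_++o(1)$, and $|z|-R_\pm\to0$ on the corresponding end. Consequently, for large indices, the ends are disjoint and $D<\eta$ throughout $\mathcal T$.

*The ends.* Call a multiplier $\mu$ *admissible* at $\psi\in\mathcal T$ if:

- $\sigma\mu\ge0$ on the inner end, where we take $R=R_-$;
- $\sigma\mu\le0$ on the outer end, where we take $R=R_+$;
- $\mu=0$ elsewhere.

For a solution of (10) on an end, (11) gives
$$\sigma c\mu=|S|\,\big[1-(|\gamma_Q|S'+o(1))L^{\pm1}\big],$$
with $L$ on the inner end and $L^{-1}$ on the outer end. For large $L$, the bracket is negative on the inner end and positive on the outer end. Hence, for large indices, no point of either end solves (10) with an admissible multiplier.

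*Compactness.* Define the slope
$$\mathfrak s(\psi)=\inf\{\|H'(\psi)+\beta\mathcal P'(\psi)-\mu Z_R'(\psi)\|_{X^*}:\ \beta\in\mathbb R,\ \mu\text{ admissible}\}.$$
Averaging over the rotations shows that the dual norms on $X$ and on $X_{N,M}$ agree here.

Fix a large index, and let $\psi_j\in\mathcal T$ satisfy $\mathfrak s(\psi_j)\to0$. For large $j$ the multipliers obey $\beta_*\le\beta_j\le1$ and $|\mu_j|\le\frac14$. Otherwise a diagonal sequence would contradict Lemma 6.

Pass to a subsequence on which the multipliers converge and $\psi_j\rightharpoonup\psi$. The limit solves (10). Put $v_j=\psi_j-\psi$. The $\psi_j$ stay within $\eta\sqrt N$ of a compact subset of $L^2$, so eventually $\|v_j\|_2^2\le9\eta^2N$. Test the equations with $\psi_j$ and $\psi$, subtract, and use the Brezis–Lieb lemma:
$$K(v_j)+\|v_j\|_6^6+\beta_*\|v_j\|_2^2\le\tfrac32\|v_j\|_4^4+o(1).$$
Lemma 4 now forces $v_j\to0$ in $X$. The limit lies in $\mathcal T$ and has an admissible multiplier. It is therefore off the ends, and it solves (3).

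It remains to show that $\inf_{\mathcal T}\mathfrak s=0$.

*Descent directions.* Suppose that $\mathfrak s(\psi)>b>0$. The Hahn–Banach theorem gives $Y\in X_{N,M}$ with $\|Y\|_X\le1$, $\mathcal P'Y=0$ and $H'Y<-b$. It also satisfies $\sigma Z_-'Y\ge0$ on the inner end and $\sigma Z_+'Y\le0$ on the outer end.

On an end, $\mathcal P'$ and $Z'_\pm$ are linearly independent, because $Z'_\pm\ne0$ while $Z_\pm'(\psi)\psi=4Z_\pm(\psi)=0$. A small change of $Y$ therefore makes the inequalities at the ends strict. So $Y$ points into $\mathcal T$ if $\sigma=+1$, and out of $\mathcal T$ if $\sigma=-1$.

*The case $\sigma=+1$.* Take a minimizing sequence for $H$ on $\mathcal T$. Ekeland's principle [17] gives points $\psi_j$, at distance $o(1)$ from it, that minimize $H+\epsilon_j\|\cdot-\psi_j\|_X$ on $\mathcal T$, with $\epsilon_j\to0$. The inward descent directions show that $\mathfrak s(\psi_j)\le\epsilon_j$.

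Thus every minimizing sequence has a convergent subsequence. The set $\mathcal K$ of minimizers is nonempty and compact. It avoids the ends and consists of solutions of (3).

*The case $\sigma=-1$.* We use a connectedness argument of Ważewski type. Suppose that $\mathfrak s>b>0$ on $\mathcal T$. A partition of unity combines the descent directions into a bounded, locally Lipschitz vector field near $\mathcal T$. This field is tangent to $\mathcal M$, satisfies $H'Y<-b$, and points strictly outward on both ends.

Since $H$ is bounded below and $D<\eta$ on $\mathcal T$, every trajectory starting in $\mathcal T$ reaches an end in finite time. It crosses that end transversally. The points that first exit through a given end therefore form a relatively open subset of $\mathcal T$. The two such subsets partition $\mathcal T$, and each contains its own end. This contradicts the existence of a path joining the ends. So $\inf\mathfrak s=0$, and $\mathcal T$ contains a solution of (3).

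In both cases, Lemmas 5 and 6 and formula (11) with $\mu=0$ show that, for large indices, every solution of (3) in $\mathcal T$ satisfies (6). ∎

### D. The number of beads and the vorticity

**Corollary.** *For every $\alpha\in(0,2)$ and all sufficiently large $N$, Theorem 1 gives stationary $N$-bead necklaces for a positive proportion of the integers $M\le N$. If $\alpha\ne1$, any bead power $P>P_c(\alpha)$ is allowed. Moreover, there is $\alpha_1>1$ such that, for every $\alpha<\alpha_1$ and suitable $P$, the case $\sigma=+1$ occurs for all large $N$.*

*Proof.* As $N\to\infty$, dominated convergence gives $S_p-2C_p(\chi)\to0$ uniformly in $\chi$, where
$$C_p(\chi)=\sum_{n\ge1}\frac{\cos n\chi}{n^p}=\frac1{\Gamma(p)}\int_0^\infty\frac{e^t\cos\chi-1}{e^{2t}-2e^t\cos\chi+1}\,t^{p-1}dt .$$
The integrand is strictly increasing in $\cos\chi$, and $C_p(0)>0>C_p(\pi/2)$. So $C_p$ has a single zero $\chi_p$ in $(0,\pi)$, and $\chi_p<\pi/2$.

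At $\chi=\chi_p$, the integrand changes sign once, from negative to positive, at some $t_0$. Multiplying it by $t^{p'-p}-t_0^{p'-p}$ shows that
$$C_{p'}(\chi_p)>0\qquad\text{for }p'>p. \tag{17}$$
In particular, $\chi_p$ increases with $p$. The functions $C_2$ and $C_4$ are multiples of Bernoulli polynomials in $\chi/2\pi$, whose zeros give $0.21<\chi_{2+\alpha}/2\pi<0.241$.

For $\alpha\ne1$, take $\alpha_0=\alpha$ and $s_0=C_{2+2\alpha}(\chi_{2+\alpha})$, which is positive by (17). Choose $M$ so that
$$\tfrac12\delta<2\sigma C_{2+\alpha}(2\pi M/N)<\tfrac34\delta .$$
This condition defines an interval of values of $M/N$. After decreasing $\delta$ if necessary, we have $\delta/4<\sigma S<\delta$ and $S'\ge s_0$ for all large $N$.

Near $\alpha=1$, take $\alpha_0=1$, $P\in(P_c(1),P_1)$ and $s_0=C_5(\chi_3)$. The same choice of $M$ works whenever $|\alpha-1|<\delta/4$, since then $|\alpha-1|<S$. Put $\alpha_1=1+\delta/4$. ∎

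Small necklaces also occur. For $(N,M)=(9,2)$,
$$\tfrac12S_p\approx0.1736-0.9397\,(1.8794)^{-p}-0.5\,(2.5321)^{-p}+0.7660\,(2.8794)^{-p}.$$
This is about $-0.015$ at $p=5/2$. It is positive for $p\ge3$, where the two negative terms total less than $0.173$ in absolute value. Let $2+\alpha_0$ be its largest zero, so that $\frac12<\alpha_0<1$. Theorem 1 then gives nine-bead necklaces with $\sigma=+1$ for all $\alpha$ slightly above $\alpha_0$.

## IV. Stable propagation of the necklaces under symmetric perturbations

For small $\alpha$, Eq. (1) is energy-supercritical, so we state stability for weak solutions. By a *symmetric solution* we mean a distributional solution $\Psi\in L^\infty(\mathbb R;X_{N,M})\cap C(\mathbb R;L^2)$ that conserves power and satisfies $H(\Psi(\zeta))\le H(\Psi(0))$ for all $\zeta$.

Every input in $X_{N,M}$ has such a solution, by the usual compactness method [18]. Replace $f(\Psi)$ by $\Pi f(\Pi\Psi)$, where $\Pi=e^{t\nabla^2}$. The resulting flow preserves the symmetry, the power, and $K(\Psi)-\int F(\Pi\Psi)$. As $t\to0$, a weak limit solves (1) and lies in $L^\infty(\mathbb R;X)$, with derivative in $L^\infty(\mathbb R;X^*)$. It is therefore continuous in $L^2$ and conserves power. At each $\zeta$ the convergence is then strong in $L^2$, and that of $\Pi\Psi$ is strong in $L^4$. The energy inequality follows by lower semicontinuity.

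**Theorem 2.** *In Theorem 1, let $\sigma=+1$. There is a nonempty compact set $\mathcal K\subset\mathcal M$ of stationary necklaces satisfying (6), invariant under rotations and phase changes, whose elements are local minimizers of $H$ on $\mathcal M$. For every $\epsilon>0$ there is $\epsilon'>0$ such that every symmetric solution obeys*
$$\operatorname{dist}_X(\Psi(0),\mathcal K)<\epsilon'\quad\Longrightarrow\quad\sup_{\zeta\in\mathbb R}\operatorname{dist}_X(\Psi(\zeta),\mathcal K)<\epsilon .$$

*Proof.* We follow the argument of Cazenave and Lions [19]. Let $\mathcal K$ be the set of minimizers of $H$ on $\mathcal T$. All inequalities defining $\mathcal T$ are strict on $\mathcal K$. By (2) and interpolation, $D$ and $Z_\pm$ are uniformly continuous in the $L^2$ metric on $\mathcal M\cap\{H\le NE'\}$. Hence there is $r_0>0$ such that
$$\psi\in\mathcal M,\quad H(\psi)\le NE',\quad\operatorname{dist}_{L^2}(\psi,\mathcal K)\le r_0\quad\Longrightarrow\quad\psi\in\mathcal T. \tag{18}$$
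This proves local minimality.

Now let $\Psi_j$ be symmetric solutions with $\operatorname{dist}_X(\Psi_j(0),\mathcal K)\to0$. Choose constants $\lambda_j\to1$ so that $\Phi_j=\lambda_j\Psi_j$ takes values in $\mathcal M$. The energy inequality and (2) give
$$\sup_\zeta H(\Phi_j(\zeta))\le\min_{\mathcal T}H+o(1).$$

Suppose that, for infinitely many $j$, the $L^2$ distance from $\Phi_j(\zeta_j)$ to $\mathcal K$ equals $r_0$ at some $\zeta_j$. By (18), the fields $\Phi_j(\zeta_j)$ form a minimizing sequence in $\mathcal T$. A subsequence then converges to a point of $\mathcal K$, which is a contradiction.

By continuity in $\zeta$, it follows that $\Phi_j(\zeta)\in\mathcal T$ for all $\zeta$ and all large $j$. For any choice of $\zeta_j$, the sequence $\Phi_j(\zeta_j)$ is then minimizing, so its distance to $\mathcal K$ in $X$ tends to zero. Since $\lambda_j\to1$, the same holds for $\Psi_j(\zeta_j)$. ∎

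The allowed perturbations may change the radius, the power and the shape of the beads, and they may add angular momentum. No sufficiently small perturbation of this kind can make the ring fuse or fly apart, at any distance.

## V. Conclusion

The fractional cubic-quintic equation has exactly stationary soliton necklaces for every $0<\alpha<2$, with no external potential and no second component. With algebraic tails, the weak attraction of nearest neighbors can almost cancel the net repulsion of more distant beads. The next term in the tail then sets the spacing. For $\alpha<\alpha_1$, a range that includes the value $\alpha=1$ simulated in [5], this balance can produce a true well of the Hamiltonian. The necklaces in that well are stable in their symmetry class for all propagation distances.

Several questions remain open. The constants $\delta$ and $\alpha_1$ come from compactness arguments and are not explicit. The necklaces with $\sigma=-1$ sit on a radial barrier, and we expect, but have not proved, that they are unstable. Perturbations that break the $N$-fold symmetry may cause a slow exchange of power between the beads, and its rate remains to be determined.
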